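\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\newtheorem*{claim}{Claim}
\setlist[enumerate]{label={\upshape(\alph*)},leftmargin=2.4pc}

\newcommand{\Can}{{}^{\omega}2}

\title[Sacks' theorem for infinite time Turing machines]
{Sacks' theorem for infinite time Turing machines via direct simulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carl and Schlicht showed that if infinite time Turing machines compute a
real from every oracle in a set of positive Lebesgue measure, then no
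oracle is needed. Their argument uses random forcing over admissible sets
and Welch's $\lambda$-$\zeta$-$\Sigma$ theorem. We give an elementary
proof, which also covers eventually writable, accidentally writable and
recognizable reals.

A single machine follows a given program, step by step, on almost all
oracles at once, and takes a majority vote. To pass limit stages, it stores
sets of oracles in registers that are emptied whenever their measure falls
below a rational threshold.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A Turing machine does not compute new reals by tossing coins. More
precisely, the set of oracles that compute a given non-computable real is
null. This is known as Sacks' theorem (see \cite{LMSS,Sacks}). It is proved
by a majority vote: in a suitable clopen set most oracles give the right
answer, and a machine without an oracle can find out what most oracles do.

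The infinite time Turing machines (ITTMs) of Hamkins and Kidder (see
\cite{HL}) run through transfinite time and can read their entire oracle
before they answer, so it is no longer clear how to count the votes. Carl
and Schlicht raised the problem of proving Sacks' theorem for these machines
in \cite{CS17} and solved it in \cite{CS18}. The purpose of this paper is to
give a simple proof of their theorem. We call a set \emph{non-null} if it
has positive outer measure; it need not be measurable.

\begin{thm}[Theorem \ref{main}]
Suppose that a real $x$ is ITTM-computable from every element of a non-null
set $A\subseteq\Can$. Then $x$ is ITTM-computable. The corresponding
statements hold for eventual writability and for accidental writability.
\end{thm}

The proof in \cite{CS18} develops a forcing relation for random forcing over
admissible sets, where it is a class forcing. It shows that sufficiently
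random reals preserve admissibility and $\Sigma_2$-elementarity, and that
the extensions by two side-by-side random reals intersect in the ground
model. Welch's characterization of the ordinals $\lambda$, $\zeta$ and
$\Sigma$ (see \cite{Welch}) then translates these results into statements
about machines. The subsequent study of ITTM-randomness by Angl\`es d'Auriac
and Monin \cite{AM} also takes place in the constructible hierarchy.

We use neither forcing, nor admissible sets, nor the constructible
hierarchy. Instead we show that the votes can be counted after all. For each
bit of the configuration of a program, we keep track of the set of oracles
for which this bit is currently $1$, up to a null set. Successor steps are
Boolean operations on these sets. The one difficulty is at limits, where we
need the inferior limit of the sets, while the machine only supplies the
inferior limit of their codes. It is removed by the registers of Lemma
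\ref{register lemma}. Apart from routine programming, the proof assumes only
that ITTMs can evaluate arithmetical formulas and that Borel sets can be
approximated in measure by clopen sets.

The same voting machine proves the following result, for which \cite{CS18}
gives a separate argument.

\begin{thm}[Theorem \ref{recognizable}]
A real that is ITTM-recognizable from every element of a non-null set is
ITTM-recognizable.
\end{thm}

The closest precedent for our method is due to Coskey and Hamkins \cite{CH}.
They run a Boolean-valued computation for Cohen forcing on an ITTM, and
observe that a loop of this computation is a loop of the actual computation
on any sufficiently generic real. We follow this plan for measure. In the
Cohen case one can work with the countably many finite conditions, whereas
the measure algebra has no countable dense set of conditions. The registers
make up for this, and to our knowledge they are new. The majority vote is
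the classical one, and the use of flags and Lemma \ref{loop lemma} are taken
from Hamkins and Lewis \cite{HL}. Note that the forcing method of
\cite{CS18} also yields information about individual random reals, which we
do not pursue.

Section \ref{section sets} contains the measure theory, including the lemma
on registers. In Section \ref{section machines}, we describe the simulation
and derive both theorems. Section \ref{section questions} asks about
stronger machines.

\section{Computing with Borel sets modulo null sets}\label{section sets}

In this section, we code Borel sets by reals and show how to recover the
inferior limit of a sequence of sets from inferior limits of codes.

A \emph{real} is an element of $\Can$, identified with a subset of $\omega$.
Rationals, clopen subsets of $\Can$ and finite tuples of these are
identified with natural numbers in an effective way. Let $\mu$ be the
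Lebesgue measure on $\Can$. We write $A\subseteq^*B$ if $A\setminus B$ is
null, and $A=^*B$ if $A\triangle B$ is null. For a limit ordinal $\delta$
and arbitrary sets $X_\alpha$, let
\[
\liminf_{\alpha<\delta}X_\alpha
=\bigcup_{\beta<\delta}\ \bigcap_{\beta\leq\alpha<\delta}X_\alpha .
\]
For reals, this is the bitwise inferior limit.

\subsection{Measure codes}

Recall that for each Borel set $A$ and each $\epsilon>0$, there is a clopen
set $C$ with $\mu(A\triangle C)<\epsilon$.

\begin{definition}
The \emph{code} of a Borel set $A$ is the real
\[
\#A=\{(C,p)\mid C\text{ is clopen},\ p\in\mathbb Q,\
0<p\leq\mu(A\cap C)\}.
\]
The code of a countable family of sets is the join of their codes.
\end{definition}

\begin{lemma}\label{code lemma}
The following hold for Borel sets.
\begin{enumerate}
\item $\#\emptyset=\emptyset$, and $\#A\subseteq\#B$ if and only if
$A\subseteq^*B$.
\item If $\delta$ is a countable limit ordinal and
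$\langle A_\alpha\mid\alpha<\delta\rangle$ is decreasing, then
$\#\bigcap_{\alpha<\delta}A_\alpha=\bigcap_{\alpha<\delta}\#A_\alpha$.
\item Complements, countable intersections and countable unions are given by
arithmetical operations on codes.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\#A\subseteq\#B$, then $\mu(A\cap C)\leq\mu(B\cap C)$ for all clopen
sets $C$, and hence by approximation for all Borel sets $C$. Taking
$C=A\setminus B$ gives $A\subseteq^*B$. The rest of (a) is immediate, and
(b) is the continuity of $\mu$ from above.

For (c), note that $\mu(A\cap C)$ is the supremum of $0$ and the rationals
$p$ with $(C,p)\in\#A$. Complements are therefore handled by
$\mu(C\setminus A)=\mu(C)-\mu(A\cap C)$. For intersections, and hence for
unions, it suffices to show that
\[
\mu\Big(C\cap\bigcap_{n\in\omega}A_n\Big)
=\inf\sum_{n\leq k}\mu(A_n\cap D_n),
\]
where the infimum ranges over all finite sequences $D_0,\dots,D_k$ of clopen
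sets that cover $C$. The inequality $\leq$ holds since the sets
$A_n\cap D_n$ cover $C\cap\bigcap_nA_n$. Conversely, given $k$ and
$\epsilon>0$, choose clopen sets $E_n$ with $\mu(A_n\triangle E_n)<\epsilon$
for $n<k$. Let $D_n=\Can\setminus E_n$ for $n<k$ and
$D_k=C\cap\bigcap_{n<k}E_n$. These sets cover $C$, and the sum is at most
$\mu(C\cap\bigcap_{n\leq k}A_n)+2k\epsilon$. Now let $\epsilon\to0$ and then
$k\to\infty$.
\end{proof}

\subsection{Registers}

Codes do not commute with inferior limits. For instance, the sets
$B_n=\{y\mid y(n)=1\}$ have a null inferior limit, although
$(\Can,\frac12)\in\#B_n$ for all $n$. However, the two operations do commute
for sequences that are eventually decreasing, and for sequences that are
cofinally often empty. We reduce the general case to these two.

A register forms the running intersection of the given sets. When this
becomes too small, the register is emptied and then starts afresh.

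\begin{definition}\label{register definition}
Suppose that $\langle B_\alpha\mid\alpha<\omega_1\rangle$ is a sequence of
Borel sets and $q>0$ is rational. Its \emph{$q$-register}
$\langle R^q_\alpha\mid\alpha<\omega_1\rangle$ is defined by
$R^q_0=\emptyset$, by $R^q_\delta=\liminf_{\alpha<\delta}R^q_\alpha$ for
limits $\delta$, and by
\[
R^q_{\alpha+1}=
\begin{cases}
R^q_\alpha\cap B_\alpha&\text{if }\mu(R^q_\alpha\cap B_\alpha)\geq q,\\
B_\alpha&\text{if }R^q_\alpha=\emptyset\text{ and }\mu(B_\alpha)\geq q,\\
\emptyset&\text{otherwise.}
\end{cases}
\]
\end{definition}

All these sets are Borel, and $R^q_{\alpha+1}\subseteq B_\alpha$ in each of
the three cases.

\begin{lemma}\label{register lemma}
In the situation of Definition \ref{register definition}, the following
hold.
\begin{enumerate}
\item Each $R^q_\alpha$ is empty or has measure at least $q$.
\item $\#R^q_\delta=\liminf_{\alpha<\delta}\#R^q_\alpha$ for all limits
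$\delta<\omega_1$.
\item $\bigcup_qR^q_\delta=^*\liminf_{\alpha<\delta}B_\alpha$ for all limits
$\delta<\omega_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (a) and (b) by induction. Only a limit $\delta$ needs an argument.
If $R^q_\alpha=\emptyset$ for cofinally many $\alpha<\delta$, then
$R^q_\delta$ and both sides of (b) are empty. Otherwise the register is
nonempty on a final segment of $\delta$. On this segment only the first case
of the definition occurs, so the register is decreasing with intersection
$R^q_\delta$. Hence $\mu(R^q_\delta)\geq q$, and (b) follows from Lemma
\ref{code lemma}.

For (c), let $B=\liminf_{\alpha<\delta}B_\alpha$. Since
$R^q_{\alpha+1}\subseteq B_\alpha$ for all $\alpha$, we have
$R^q_\delta\subseteq B$. It thus suffices to show that
$\mu(R^q_\delta)\geq q$ whenever $q<\mu(B)$. As $\delta$ is countable, there
is some $\beta<\delta$ such that
$T=\bigcap_{\beta\leq\alpha<\delta}B_\alpha$ has measure at least $q$. If
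$R^q_\gamma=\emptyset$ for some $\gamma\in[\beta,\delta)$, then
$R^q_{\gamma+1}=B_\gamma\supseteq T$, and by induction
$R^q_\alpha\supseteq T$ for all $\alpha\in(\gamma,\delta)$. So the register
is empty at most once in $[\beta,\delta)$. It is therefore nonempty on a
final segment of $\delta$, and $\mu(R^q_\delta)\geq q$ by the previous
paragraph.
\end{proof}

\section{Computations relative to many oracles}\label{section machines}

We now apply the registers to the bits of a computation.

\subsection{Facts about configurations and loops}

An ITTM acts like a Turing machine at successor times. At limit times, each
cell takes the inferior limit of its earlier values, the head returns to the
first cell, and the machine enters a limit state.\footnote{The usual
variations make no difference. For superior limits, as in \cite{HL},
exchange the roles of $0$ and $1$. If the state at a limit is the inferior
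limit of the earlier states, as in \cite{CS18}, add to the configurations
below a bit for each statement `the number of the state is at least $k$'.}
We write $P^y(z)$ for the computation of a program $P$ with oracle $y$ and
input $z$, and regard a computation as constant once it has halted.

\begin{definition}[see \cite{HL}]
A computation \emph{writes} $x$ if it halts with $x$ on the output tape,
\emph{eventually writes} $x$ if the output tape contains $x$ from some time
on, and \emph{accidentally writes} $x$ if the output tape contains $x$ at
some time. Accordingly, $x$ is \emph{writable} (or \emph{computable}),
\emph{eventually writable} or \emph{accidentally writable} from $y$ if some
computation $P^y(\emptyset)$ has the respective property.
\end{definition}

We quote one result about these machines.

\begin{fact}[see {\cite[Theorems 2.1 and 2.6]{HL}}]\label{arithmetic}
For each arithmetical formula $\psi$, there is a program that writes
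$\{n\mid\psi(n,u)\}$ in countably many steps, for every input $u\in\Can$.
\end{fact}

We represent the configuration of a computation at time $\alpha$ by a real
$c_\alpha$. It has a bit for each cell of each tape, including the oracle
tape, a bit for each state and each head position, and two flag bits. Until
the machine halts, the flags alternate between $01$ and $10$ at successive
steps; they start at $01$, and $00$ is followed by $01$. At limits we take
the inferior limit of \emph{all} bits. For a running machine, the flags thus
read $00$ exactly at limit times. In this case the bits for the state and
the head are disregarded, since both are known. So there is an arithmetical
formula $\varphi$, depending only on the program, with
\begin{equation}\label{rule}
c_{\alpha+1}=\{i\mid\varphi(i,c_\alpha)\}
\qquad\text{and}\qquad
c_\delta=\liminf_{\alpha<\delta}c_\alpha
\end{equation}
for all ordinals $\alpha$ and all limits $\delta$.

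A \emph{loop} of a transfinite sequence of reals $w_\alpha$ is a pair
$(\delta,\theta)$ of limit ordinals with $\delta<\theta<\omega_1$ and
$w_\theta=w_\delta\subseteq w_\alpha$ for all $\alpha\in[\delta,\theta)$.
The next lemma is the argument of \cite[Theorem 1.1]{HL}, which we include
for completeness.

\begin{lemma}\label{loop lemma}\leavevmode
\begin{enumerate}
\item Every sequence $\langle w_\alpha\mid\alpha<\omega_1\rangle$ of reals
with $w_\delta=\liminf_{\alpha<\delta}w_\alpha$ for all limits $\delta$ has
a loop.
\item A computation with a loop $(\delta,\theta)$ repeats the block
$\langle c_\alpha\mid\delta\leq\alpha<\theta\rangle$ forever from time
$\delta$ on.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $w=\liminf_{\alpha<\omega_1}w_\alpha$ and fix $\beta<\omega_1$
with $w\subseteq w_\alpha$ for all $\alpha\geq\beta$. Each $n\notin w$ is
missing from $w_\alpha$ for unboundedly many $\alpha<\omega_1$. Hence there
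is a club of limits $\delta>\beta$ such that each $n\notin w$ is missing
cofinally often below $\delta$. These satisfy $w_\delta=w$, so any two of
them form a loop.

For (b), whenever $c_\delta$ occurs, the computation runs through the block
and returns to $c_\delta$ by \eqref{rule}. At a limit of such repetitions,
$c_\delta$ has occurred cofinally often and is contained in all
configurations since time $\delta$, so the configuration is again
$c_\delta$.
\end{proof}

In particular, an output that is constant on a final segment of $\omega_1$
never changes again.

\subsection{Simulating almost all oracles}

Fix a program $P$ and an input $z$, and let $c^y_\alpha$ be the
configuration of $P^y(z)$ at time $\alpha$. For $i\in\omega$ and
$\alpha<\omega_1$, let
\[
B^i_\alpha=\{y\in\Can\mid i\in c^y_\alpha\}.
\]
The sets $B^i_0$ are clopen. By \eqref{rule}, $B^i_{\alpha+1}$ is obtained
from the sets $B^j_\alpha$ by reading the connectives and number quantifiers
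of $\varphi$ as complements, intersections and unions, and
$B^i_\delta=\liminf_{\alpha<\delta}B^i_\alpha$ at limits. Hence all these
sets are Borel.

Let $\langle R^{i,q}_\alpha\mid\alpha<\omega_1\rangle$ be the $q$-register
of $\langle B^i_\alpha\mid\alpha<\omega_1\rangle$. Let $b_\alpha$ be the
code of the family $\langle B^i_\alpha\rangle_i$ and $r_\alpha$ the code of
the family $\langle R^{i,q}_\alpha\rangle_{i,q}$. These reals have the
following properties, where the arithmetical definitions depend only on $P$.
\begin{enumerate}[label={\upshape(S\arabic*)}]
\item $b_0$ is arithmetical in $z$, and $r_0=\emptyset$.
\item $b_{\alpha+1}$ and $r_{\alpha+1}$ are arithmetical in
$(b_\alpha,r_\alpha)$.
\item $r_\delta=\liminf_{\alpha<\delta}r_\alpha$ for limits $\delta$.
\item $b_\delta$ is arithmetical in $r_\delta$ for limits $\delta$.
\end{enumerate}
Indeed, (S1) is clear. Property (S2) follows from Lemma \ref{code lemma}(c),
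since the cases in Definition \ref{register definition} can be read off from
codes: $\mu(A)\geq q$ means that $(\Can,q)\in\#A$, and by Lemma
\ref{register lemma}(a), a register is empty if and only if its code is.
Property (S3) is Lemma \ref{register lemma}(b). Finally, (S4) follows from
Lemma \ref{register lemma}(c) and Lemma \ref{code lemma}.

\begin{lemma}\label{simulation}
There is a program without an oracle that, on any input $z$, runs through
rounds $\alpha<\omega_1$ of countable length and produces $b_\alpha$ in
round $\alpha$.
\end{lemma}

\begin{proof}
Divide the scratch tape into two storage tracks and a work area, and begin
by storing $b_0$ and $r_0$. Round $\alpha$ will start with $r_\alpha$ on the
second track and, unless $\alpha$ is a limit, with $b_\alpha$ on the first.
Two further cells alternate between $01$ and $10$ from round to round, so
the machine recognizes the start of a limit round by reading $00$ there.

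In round $\alpha$, the machine clears the work area. If $\alpha$ is a limit,
it computes $b_\alpha$ from $r_\alpha$ and stores it. It then computes
$b_{\alpha+1}$ and $r_{\alpha+1}$ in the work area and copies them onto the
storage tracks, cell by cell. This is possible by (S2), (S4) and Fact
\ref{arithmetic}. During the round, the $n$th cell of the second track holds
first $r_\alpha(n)$ and then $r_{\alpha+1}(n)$, and nothing else. At the
start of a limit round $\delta$, this track therefore contains
$\liminf_{\alpha<\delta}r_\alpha$, which is $r_\delta$ by (S3).
\end{proof}

A union of $\omega_1$ null sets need not be null, so we also need a
countable time bound that works for almost all oracles. The registers
provide it.

\begin{lemma}\label{common loop}
There is a pair $(\delta,\theta)$ that is a loop of $P^y(z)$ for almost all
$y$.
\end{lemma}

\begin{proof}
By (S3) and Lemma \ref{loop lemma}(a), the sequence
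$\langle r_\alpha\mid\alpha<\omega_1\rangle$ has a loop $(\delta,\theta)$.
Then $b_\delta=b_\theta$ by (S4), so $B^i_\delta=^*B^i_\theta$ for all $i$.
For $\alpha\in[\delta,\theta)$, we have $r_\delta\subseteq r_{\alpha+1}$ and
hence
\[
B^i_\delta\ =^*\ \bigcup_qR^{i,q}_\delta\ \subseteq^*\
\bigcup_qR^{i,q}_{\alpha+1}\ \subseteq\ B^i_\alpha
\]
by Lemmas \ref{register lemma}(c) and \ref{code lemma}(a). Only countably
many exceptional null sets occur here. Any $y$ outside their union satisfies
$c^y_\theta=c^y_\delta\subseteq c^y_\alpha$ for all
$\alpha\in[\delta,\theta)$.
\end{proof}

\subsection{Writable reals by majority vote}

It remains to carry out the classical vote. Suppose that $P$ is a program
and $A$ is non-null. Choose a Borel set $A'\supseteq A$ of least possible
measure and a clopen set $C$ with $\mu(A'\triangle C)<\frac15\mu(A')$. Then
$\mu(C\setminus A')<\frac14\mu(C)$. Moreover, every Borel set $V$ with
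$A\subseteq^*V$ satisfies $A'\subseteq^*V$, by the minimality of $\mu(A')$.
Writing $\mu_C(V)=\mu(V\cap C)/\mu(C)$, we obtain
\begin{equation}\label{large}
\mu_C(V)>\tfrac34\quad\text{for every Borel set $V$ with }A\subseteq^*V.
\end{equation}

Let $o^y_\alpha$ be the content of the output tape of $P^y(z)$ at time
$\alpha$, and let $H_\alpha$ be the set of $y$ such that $P^y(z)$ has halted
by time $\alpha$. The \emph{majority output} at time $\alpha$ is
\[
m_\alpha=\big\{n\mid\mu_C(\{y\mid n\in o^y_\alpha\})>\tfrac12\big\}.
\]
The sets $H_\alpha$ and $\{y\mid n\in o^y_\alpha\}$ are among the
$B^i_\alpha$, so $\mu_C(H_\alpha)$ and $m_\alpha$ are uniformly arithmetical
in $b_\alpha$.

The \emph{voting machine} $M$ for $P$ and $A$ runs the program of Lemma
\ref{simulation}. In round $\alpha$, once $b_\alpha$ is available, it copies
$m_\alpha$ onto its output tape cell by cell, and then halts if
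$\mu_C(H_\alpha)>\frac34$. Its program depends only on $P$ and the finite
description of $C$.

\begin{lemma}\label{vote}
The following hold for all reals $x$ and $z$.
\begin{enumerate}
\item If $P^y(z)$ writes $x$ for all $y\in A$, then $M(z)$ writes $x$.
\item If $P^y(z)$ eventually writes $x$ for all $y\in A$, then $M(z)$
eventually writes $x$.
\item If there is some $\alpha<\omega_1$ with $o^y_\alpha=x$ for all
$y\in A$, then $M(z)$ accidentally writes $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\alpha<\omega_1$, consider the Borel set
$X_\alpha=\{y\mid o^y_\alpha=x\}$. Clearly $m_\alpha=x$ whenever
$\mu_C(X_\alpha)>\frac12$.

\begin{claim}
Suppose that $A\subseteq^*X_\alpha$. Then $m_\alpha=x$, and if $M(z)$ halts
in a round $\beta\leq\alpha$, then its output is $x$.
\end{claim}

\begin{proof}
We have $\mu_C(X_\alpha)>\frac34$ by \eqref{large}, so $m_\alpha=x$. If
$M(z)$ halts in round $\beta\leq\alpha$, then $\mu_C(H_\beta)>\frac34$ and
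hence $\mu_C(H_\beta\cap X_\alpha)>\frac12$. Since a halted computation
keeps its output, $H_\beta\cap X_\alpha\subseteq X_\beta$. Thus $m_\beta=x$.
\end{proof}

The claim proves (c). For (a) and (b), take $(\delta,\theta)$ as in Lemma
\ref{common loop}. For almost all $y$, every configuration of $P^y(z)$ from
time $\delta$ on recurs at arbitrarily late times, by Lemma
\ref{loop lemma}(b). Either hypothesis therefore implies
$A\subseteq^*X_\alpha$ for all $\alpha\in[\delta,\omega_1)$. By the claim,
$M(z)$ halts with output $x$, or else it puts $x$ on the output tape in
round $\delta$ and changes no output cell in any later round. This proves
(b), by the remark after Lemma \ref{loop lemma}. Under the hypothesis of
(a), the recurrence of $c^y_\delta$ also gives $A\subseteq^*H_\delta$. Then
$\mu_C(H_\delta)>\frac34$ by \eqref{large}, so $M(z)$ halts in round
$\delta$ at the latest.
\end{proof}

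\begin{thm}[Carl--Schlicht \cite{CS18}]\label{main}
A real $x$ is writable (eventually writable, accidentally writable) if and
only if it is writable (eventually writable, accidentally writable,
respectively) from every element of some non-null set $A$.
\end{thm}

\begin{proof}
For the forward implications, take $A=\Can$. For the converse implications,
since there are only countably many programs, we can shrink $A$ to a
non-null set on which a single program $P$ works. Let $z=\emptyset$. The
first two cases now follow from Lemma \ref{vote}(a) and (b).

In the third case, take $(\delta,\theta)$ as in Lemma \ref{common loop}. By
Lemma \ref{loop lemma}(b), almost every $y\in A$ satisfies $o^y_\alpha=x$
for some $\alpha<\theta$. As $\theta$ is countable, we can shrink $A$ to a
non-null set on which a single $\alpha$ works. Now apply Lemma \ref{vote}(c)
to the voting machine for $P$ and this set.
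\end{proof}

\subsection{Recognizable reals by majority vote}

A real $x$ is \emph{recognizable} from $y$ if there is a program $P$ such
that $P^y(x)$ writes $1$ and $P^y(z)$ writes $0$ for all $z\neq x$. Since
the voting machine does not depend on the input, this case needs no further
work.

\begin{thm}[Carl--Schlicht \cite{CS18}]\label{recognizable}
If $x$ is recognizable from every element of a non-null set $A$, then it is
recognizable without an oracle.
\end{thm}

\begin{proof}
Shrink $A$ to a non-null set on which a single program $P$ recognizes $x$,
and let $M$ be the voting machine for $P$ and $A$. By Lemma \ref{vote}(a),
$M(x)$ writes $1$ and $M(z)$ writes $0$ for all $z\neq x$.
\end{proof}

\section{Questions}\label{section questions}

Carl and Schlicht also state a variant of their theorem for the
$\Sigma_n$-hypermachines of Friedman and Welch \cite{FW}. We have not
treated these machines, since the registers are designed for inferior
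limits.

\begin{question}
Is there a version of Lemma \ref{register lemma} for the $\Sigma_n$-limit
rules with $n\geq3$, so that a $\Sigma_n$-hypermachine can follow a given
program step by step on almost all oracles?
\end{question}

\end{document}
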